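# A short proof that Verma modules over quantum groups at non-abelian groups have simple head and simple socle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak D$ be the Drinfeld double of $\mathfrak B(V)\#\Bbbk G$, where $G$ is a finite group and $\mathfrak B(V)$ is a finite-dimensional Nichols algebra. Pogorelsky and Vay proved that the Verma modules over $\mathfrak D$ have simple head and simple socle, and that both the heads and the socles classify the simple $\mathfrak D$-modules. We deduce these results directly from the multiplication rule of the double, using the nilpotency of $V$ and a one-line computation with the antipode. The proof is self-contained and works over any field.

## 1. Introduction

Simple modules over a small quantum group are classified by their highest weights, which are characters of a finite abelian group. Pogorelsky and Vay [PV] showed that this classification survives when the group is not abelian, provided that weights are allowed to have dimension greater than one. The aim of this note is to obtain their theorem with as little machinery as possible.

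To be precise, let $G$ be a finite group and $V$ a Yetter–Drinfeld module over $\Bbbk G$ with $\dim\mathfrak B(V)<\infty$. Let $\mathfrak D$ be the Drinfeld double of $\mathfrak B(V)\#\Bbbk G$. A *weight* is a simple module $\lambda$ over the double $\mathfrak D(G)$ of $\Bbbk G$, and it induces a Verma module $\mathsf M(\lambda)$. The theorem says that the head $\mathsf L(\lambda)$ and the socle $\mathsf S(\lambda)$ of $\mathsf M(\lambda)$ are simple, and that each of them gives a bijection
$$\{\text{weights}\}\ \longleftrightarrow\ \{\text{simple }\mathfrak D\text{-modules}\}.$$

The original proof follows Lie theory and has four ingredients.

(a) The dual of $\mathfrak B(V)\#\Bbbk G$ is identified with the bosonization of a second Nichols algebra, and $\mathfrak D$ is presented by generators and relations. This yields a grading and a triangular decomposition.

(b) An induction on degrees produces enough generators of $\mathsf M(\lambda)$.

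(c) The heads are told apart by their highest weights.

(d) The socle is located by means of the theory of integrals in braided Hopf algebras [AG].

We replace (a) by a degree count in the formula that defines the double, Lemma 1. We replace (b) and (c) by looking at $N/VN$ and $N^V=\{n\in N\mid Vn=0\}$ for a $\mathfrak D$-module $N$. We replace (d) by the single chain of equalities in Lemma 3. Everything then follows from the fact that
$$\mathsf M(\lambda)/V\mathsf M(\lambda)\simeq\lambda\qquad\text{and}\qquad \mathsf M(\lambda)^V\simeq\mathfrak B^{top}(V)\otimes\lambda$$
are simple $\mathfrak D(G)$-modules. The head inherits the first one and the socle inherits the second, so the inverses of both bijections are explicit. Our Theorems 1–5 contain Theorems 1–5 of [PV], and no result of that paper is used.

### 1.1. Earlier proofs

The classification by heads is a case of the theory of graded algebras with triangular decomposition of Holmes–Nakano [HN] and Bellamy–Thiel [BT], once (a) is available. The axioms of that theory do not force the socle to be simple. Andruskiewitsch and Angiono [AA] extended the argument of [PV] to other bosonizations. An earlier classification for a class of doubles is due to Krop and Radford [KR]. We know it through the survey [V2] and make no comparison with its proof.

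The shortest argument that we know for the heads is that of Masuoka and Nakazawa [MN, §2]. They assume a triangular decomposition whose middle factor is the group algebra of an abelian group, so that their weights are one-dimensional. The use of Nakayama's lemma and of $N/VN$ in Theorems 1 and 3 is their idea, adapted here to weights of any dimension. The description of $\mathsf M(\lambda)^V$ appears in Vay's paper [V1, §2], where it rests on (d). The conclusion of Lemma 3 is classical [LS, AG], and its proof specializes the usual invariance identity for integrals, see for instance [VD].

The Nakayama step is thus no shorter here than in [MN]. The gain is in the proof as a whole: there is no triangular decomposition to establish, no theorem on integrals to import, and the head and the socle are handled by the same lemma.

## 2. Preliminaries

The field $\Bbbk$ is arbitrary and modules are finite-dimensional left modules. We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$ for the comultiplication and $\mathcal S$ for the antipode. This section only recalls definitions.

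**2.1.** The Nichols algebra $B=\mathfrak B(V)=\bigoplus_{n\ge0}B^n$ is a graded Hopf algebra in the category of Yetter–Drinfeld modules over $\Bbbk G$. It has $B^0=\Bbbk$, it is generated by $B^1=V$, and $V$ is its space of primitive elements [AS, §2.1]. We write $b^{(1)}\otimes b^{(2)}$ for its comultiplication and $B^{top}$ for its non-zero component of largest degree. The symbol $\gamma_b\in G$ denotes the $G$-degree of $b$. Whenever it appears, $b$ is taken to be $G$-homogeneous.

**2.2.** The bosonization $A=B\#\Bbbk G$ is a graded Hopf algebra with components $A^n=B^n\,\Bbbk G$, in which
$$gb=(g\cdot b)g,\qquad \Delta(b)=b^{(1)}\gamma_{b^{(2)}}\otimes b^{(2)}\qquad(g\in G,\ b\in B).$$
Let $I=\bigoplus_{n>0}A^n$. This ideal equals $AV$, and
$$\Delta(b)\in b\otimes1+A\otimes I,\qquad \Delta(b)\in\gamma_b\otimes b+I\otimes A.\tag{1}$$
The dual algebra $A^*$ is graded by the spaces $A^*_n$ of functionals that vanish on $A^m$ for all $m\ne n$. In particular $A_0^*=\Bbbk^G$, with basis $\{\delta_u\}_{u\in G}$ dual to $G$.

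**2.3.** We use the convention of [M, Theorem 7.1.1] for the double, as [PV] does. Thus $\mathfrak D$ is a Hopf algebra with bijective antipode, it contains $A$ and $A^{*\mathrm{op}}$ as Hopf subalgebras, and multiplication $A\otimes A^*\to\mathfrak D$ is bijective. The two factors commute according to
$$f\,h=h_{(2)}\ f\bigl(h_{(1)}\,?\,\mathcal S(h_{(3)})\bigr)\qquad(h\in A,\ f\in A^*),\tag{2}$$
where $f(a\,?\,a')$ is the functional $z\mapsto f(aza')$. Applying the antipode to $\mathfrak D=AA^*$ gives $\mathfrak D=A^*A$.

**2.4.** The Hopf subalgebra $\Bbbk G\,\Bbbk^G$ of $\mathfrak D$ is the double $\mathfrak D(G)$. A Yetter–Drinfeld module over $\Bbbk G$ is a $\mathfrak D(G)$-module on which $\delta_u$ acts as the projection onto $G$-degree $u$. There are finitely many weights up to isomorphism. In the setting of [PV] they are the modules $M(g,\varrho)$, but we shall not need their description.

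## 3. The quantum group and its simple modules

We begin with the little that must be known about the algebra $\mathfrak D$.

**Lemma 1.**

1. *$\mathfrak D$ is a $\mathbb Z$-graded algebra with $\deg A^m=-m$ and $\deg A_n^*=n$.*
2. *$\mathfrak D^{\ge0}:=\Bbbk G\,A^*$ is a graded subalgebra. It equals $\mathfrak D(G)\oplus J$, where $J=\bigoplus_{n>0}\Bbbk G\,A_n^*$ is a nilpotent ideal of $\mathfrak D^{\ge 0}$.*
3. *For $g,u\in G$ and $b\in B$ we have*
$$gb=(g\cdot b)g,\qquad \delta_u\,b=b\,\delta_{\gamma_b^{-1}u}.\tag{3}$$

*Proof.* Take $h\in A^m$ and $f\in A_n^*$ in (2). A term in which the degrees of $h_{(1)}$ and $h_{(3)}$ add up to $k$ lies in $A^{m-k}A^*_{n-k}$. This proves the first claim.

For $m=0$ we get $A_n^*\,\Bbbk G\subseteq\Bbbk G\,A_n^*$. Hence $\mathfrak D^{\ge0}$ is a finite-dimensional non-negatively graded algebra, which proves the second claim.

Finally, $\delta_u$ vanishes on $I$. So for $f=\delta_u$ and $h=b$, only the component of $b_{(1)}\otimes b_{(2)}\otimes b_{(3)}$ in $A^0\otimes A\otimes A^0$ contributes to (2). By (1), that component is $\gamma_b\otimes b\otimes1$. ∎

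**Lemma 2.** *Let $N$ be a $\mathfrak D$-module and $N'\subseteq N$ a submodule. Then $VN$ and $N^V$ are $\mathfrak D(G)$-submodules, and the following hold.*

1. *If $N/VN$ is simple over $\mathfrak D(G)$ and $N'\neq N$, then $N'\subseteq VN$.*
2. *If $N^V$ is simple over $\mathfrak D(G)$ and $N'\ne0$, then $N'\supseteq N^V$.*

*Proof.* By (3), $\mathfrak D(G)V=V\mathfrak D(G)$, which gives the first assertion. Recall that $V^k=0$ in $B$ for large $k$.

If $N/VN$ is simple and $N'\not\subseteq VN$, then $N=N'+VN$. Iterating, $N=N'+V^kN$ for all $k$, so $N=N'$.

If $N'\neq0$, the last non-zero space among $N',VN',V^2N',\dots$ lies in $N'\cap N^V$. Therefore $N'\cap N^V$ is a non-zero $\mathfrak D(G)$-submodule of $N^V$. It is all of $N^V$ when the latter is simple. ∎

**Lemma 3.** *Let $0\ne t\in B^{top}$. Then $\{x\in B\mid Vx=0\}=B^{top}=\Bbbk t$.*

*Proof.* The space on the left is $G$-graded and contains $B^{top}$. It is enough to show that each non-zero $G$-homogeneous element $x$ of it lies in $\Bbbk t$. We have $Ix=AVx=0$, and $tI=0=\mathcal S(t)I$ for degree reasons. Hence, in $A\otimes A$,
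$$\mathcal S(t)\gamma_x\otimes x=(\mathcal S(t)\otimes1)\Delta(x)=(\mathcal S(t_{(1)})\otimes1)\Delta(t_{(2)}x)=(1\otimes t)\Delta(x)=x\otimes t .$$
The third equality is the antipode axiom. The first, second and fourth follow from (1) together with $\mathcal S(t)I=0$, $Ix=0$ and $tI=0$, respectively. Comparing the second tensor factors gives $x\in\Bbbk t$. ∎

For a weight $\lambda$ we set $\hat\lambda=B^{top}\otimes\lambda$. As $B^{top}$ is a one-dimensional $\mathfrak D(G)$-module, $\lambda\mapsto\hat\lambda$ is a permutation of the weights.

### 3.1. Verma modules

We regard a weight $\lambda$ as a $\mathfrak D^{\ge0}$-module of degree $0$ on which $J$ acts by zero. Since $J$ is nilpotent, every simple $\mathfrak D^{\ge0}$-module is of this form.

**Definition 4.** The *Verma module* of weight $\lambda$ is $\mathsf M(\lambda)=\mathfrak D\otimes_{\mathfrak D^{\ge0}}\lambda$.

Fix $\lambda$ and write $\mathsf M=\mathsf M(\lambda)$. By §2.3 we have $\mathfrak D=B\otimes\mathfrak D^{\ge0}$, so $\mathsf M=B\otimes\lambda$. This is a graded module with $B^n\otimes\lambda$ in degree $-n$. The algebra $B$ acts by multiplication on the first factor, and (3) says that $\mathfrak D(G)$ acts as on a tensor product. Thus $V\mathsf M=\bigoplus_{n>0}B^n\otimes\lambda$. Together with Lemma 3, this gives
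$$\mathsf M/V\mathsf M\simeq\lambda,\qquad \mathsf M^V=B^{top}\otimes\lambda=\hat\lambda\tag{4}$$
as $\mathfrak D(G)$-modules. Both parts of Lemma 2 therefore apply to $\mathsf M$.

**Theorem 1.** *$\mathsf M(\lambda)$ has a unique maximal submodule, which is homogeneous. The simple quotient $\mathsf L(\lambda)$ satisfies $\mathsf L(\lambda)/V\mathsf L(\lambda)\simeq\lambda$.*

*Proof.* The submodule $\mathsf X=\{m\in\mathsf M\mid\mathfrak Dm\subseteq V\mathsf M\}$ lies in $V\mathsf M$, so it is proper. It contains every proper submodule by Lemma 2. It is homogeneous because $\mathfrak D$ and $V\mathsf M$ are graded. Finally, $\mathsf L(\lambda)/V\mathsf L(\lambda)=\mathsf M/(V\mathsf M+\mathsf X)=\mathsf M/V\mathsf M\simeq\lambda$. ∎

**Theorem 2.** *The socle $\mathsf S(\lambda)$ of $\mathsf M(\lambda)$ is simple. It equals $A^*(B^{top}\otimes\lambda)$ and satisfies $\mathsf S(\lambda)^V\simeq\hat\lambda$.*

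*Proof.* By Lemma 2, every non-zero submodule contains $\mathsf M^V$. Hence $\mathfrak D\mathsf M^V$ is the only simple submodule, and its space of $V$-invariants is $\mathsf M^V=\hat\lambda$. Since $A=\Bbbk G+AV$, we have $\mathfrak D\mathsf M^V=A^*A\,\mathsf M^V=A^*\mathsf M^V$. ∎

**Definition 5.** Let $N$ be a $\mathfrak D$-module generated by a $\mathfrak D(G)$-submodule $U\simeq\lambda$. We call $N$ a *highest-weight module of weight $\lambda$* if $JU=0$, and a *lowest-weight module of weight $\lambda$* if $VU=0$.

By the universal property of induction, the highest-weight modules of weight $\lambda$ are exactly the non-zero quotients of $\mathsf M(\lambda)$.

**Theorem 3.**

1. *Up to isomorphism, $\mathsf L(\lambda)$ is the only simple highest-weight module of weight $\lambda$.*
2. *The map $\lambda\mapsto\mathsf L(\lambda)$ is a bijection from weights to isomorphism classes of simple $\mathfrak D$-modules. Its inverse is $L\mapsto L/VL$.*

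*Proof.* The first claim restates that $\mathsf M(\lambda)$ has only one simple quotient.

A simple $\mathfrak D$-module $L$ contains a simple $\mathfrak D^{\ge0}$-submodule, that is, a weight $\lambda$ killed by $J$. This submodule generates $L$, so $L\simeq\mathsf L(\lambda)$. By Theorem 1, $\lambda$ is recovered as $L/VL$. ∎

**Theorem 4.**

1. *Up to isomorphism, $\mathsf S(\lambda)$ is the only simple lowest-weight module of weight $\hat\lambda$.*
2. *The map $\lambda\mapsto\mathsf S(\lambda)$ is a bijection from weights to isomorphism classes of simple $\mathfrak D$-modules.*

*Proof.* The map is injective because $\mathsf S(\lambda)^V\simeq\hat\lambda$. By Theorem 3, its source and target are finite sets of the same size, so it is bijective.

The module $\mathsf S(\lambda)$ is generated by $\mathsf M^V$, so it has lowest weight $\hat\lambda$. Any simple module of lowest weight $\hat\lambda$ is isomorphic to some $\mathsf S(\mu)$. Then $\hat\lambda$ embeds in $\mathsf S(\mu)^V\simeq\hat\mu$, whence $\lambda\simeq\mu$. ∎

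The two parametrizations are related by duality.

**Theorem 5.** *$\mathsf S(\lambda)^*\simeq\mathsf L(\hat\lambda^*)$ as $\mathfrak D$-modules.*

*Proof.* For $v\in V$ we have $\mathcal S(v)=-\gamma_v^{-1}v$. Hence, for any $\mathfrak D$-module $N$, the annihilator of $VN^*$ in $N$ is $N^V$. It follows that $N^*/VN^*\simeq(N^V)^*$ as $\mathfrak D(G)$-modules. Now take $N=\mathsf S(\lambda)$, whose dual is simple, and apply Theorems 2 and 3. ∎

**Remarks 6.** (i) We did not use that $\mathfrak D(G)$ is semisimple, nor that all primitive elements of $B$ lie in $V$. Theorems 1–5 therefore hold in any characteristic, and for any finite-dimensional graded Hopf algebra $B$ in the Yetter–Drinfeld category that has $B^0=\Bbbk$ and is generated by $B^1=V$.

(ii) Some input such as Lemma 3 is unavoidable for the socle. The algebra $\Bbbk[x_1,x_2]/(x_1,x_2)^2$ has a triangular decomposition with trivial middle and positive parts. Its only Verma module is the regular module, whose socle has dimension two.

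### 3.2. Highest weights in terms of $\overline V$

The statements in [PV] are phrased in terms of the space
$$\overline V=\{y\in A_1^*\mid y(vg)=y(v)\text{ for all }v\in V,\ g\in G\}$$
and the subalgebra of $\mathfrak D$ that it generates, denoted there by $\mathfrak B(\overline V)$. We close by checking that the two formulations agree. This translation plays no part in the proofs above.

**Lemma 7.** *$A^*=\Bbbk^G\,\mathfrak B(\overline V)=\mathfrak B(\overline V)\,\Bbbk^G$.*

*Proof.* Identify $B^*$ with the space of $f\in A^*$ such that $f(bg)=f(b)$ for all $b\in B$ and $g\in G$. Let $*$ denote convolution, which is opposite to the product of $A^*$ in $\mathfrak D$. For $f,f'\in B^*$ and $\delta\in\Bbbk^G$, the comultiplication in §2.2 gives
$$(f*\delta)(bg)=f(b)\delta(g),\qquad(\delta*f)(bg)=f(b)\delta(\gamma_bg),\qquad(f*f')(bg)=f(b^{(1)})f'(b^{(2)}).$$
The first two formulas show that $A^*=\Bbbk^GB^*=B^*\Bbbk^G$. The third shows that $(B^*,*)$ is the algebra dual to the coalgebra $B$.

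For $n\ge2$, an element of $B^n$ annihilated by $\sum_{0<i<n}(B^i)^* * (B^{n-i})^*$ is primitive, and hence zero. So this sum is all of $(B^n)^*$. By induction, $B^*$ is generated by $(B^1)^*=\overline V$. ∎

Consequently $\mathfrak D^{\ge0}$ is the subalgebra generated by $\mathfrak D(G)$ and $\overline V$, and $J=\mathfrak D^{\ge0}\,\overline V$. Our Verma modules are therefore those of [PV]. The condition $JU=0$ in Definition 5 is equivalent to $\overline VU=0$, and the socle in Theorem 2 is $\mathfrak B(\overline V)(B^{top}\otimes\lambda)$.
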